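\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\bP}{\overline{\mathcal P}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Conv}{\operatorname{Conv}}

\title{Simplicial Bases and Relations for All Lattice Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every generalized permutahedron is a signed Minkowski sum of standard simplices. For arbitrary lattice polytopes the unimodular simplices play this role, even at the level of indicator functions, but they satisfy many relations. We determine these relations in every dimension: they are generated by flipping the diagonal of a unit parallelogram. Equivalently, a function on unimodular simplices, with values in any abelian group, extends to a valuation on lattice polytopes if and only if it satisfies one six-term identity. This is a form of the Betke--Kneser theorem with no invariance hypothesis. We deduce
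\begin{itemize}
\item an explicit integral basis of unimodular simplices for the lattice polytope algebra, which classifies all translation-invariant valuations, and
\item a complete list of the signed Minkowski identities among unimodular simplices.
\end{itemize}
We also discuss consequences for equivariant valuations, flip graphs, and the $K$-theory of toric varieties.
\end{abstract}

\tableofcontents

\section{Introduction}

A \textbf{polytopal basis} for a class of polytopes is a subcollection in terms of which each member has a unique signed decomposition. The model is the simplicial basis for generalized permutahedra, due to Danilov--Koshevoy \cite{DK} and Ardila--Benedetti--Doker \cite{ABD}. Postnikov's volume formula \cite{Pos} is written in this basis. Backman--Castillo \cite{BC} view the standard simplices as truncations, and so obtain a basis for the deformation cone of the barycentric subdivision of any simplicial projective fan. Derksen--Fink \cite{DF} give a basis for the indicator functions of integral generalized permutahedra. A statement about indicator functions is the stronger kind, since it governs support functions, volumes and Ehrhart polynomials together.

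Each of these results fixes a fan. In this article we treat all rational fans at once. Write $[\mathsf P]$ for the indicator function of $\mathsf P$. A \textbf{valuation} is a map $Z$ from the lattice polytopes in $\mathbb R^n$ to an abelian group such that $\sum c_iZ(\mathsf P_i)=0$ whenever $\sum c_i[\mathsf P_i]=0$ with $c_i\in\Z$.\footnote{This agrees with the classical definition by a theorem of McMullen \cite{McM}. We only use the definition given here.} A lattice simplex is \textbf{unimodular} if its edge vectors at one vertex extend to a basis of the lattice.

A lattice polytope need not have a unimodular triangulation. Nevertheless, the argument of Betke--Kneser \cite{BK} shows that its indicator function is an integer combination of those of unimodular simplices. A valuation is therefore determined by its values on unimodular simplices, and the problem is to decide which values can occur. Betke and Kneser solved this for valuations invariant under all affine automorphisms of the lattice. In the plane it can be solved without invariance, because any two unimodular triangulations of a polygon are connected by flips \cite[Chapter~3]{DRS}. That argument is not available in general: Santos \cite{San} and Liu \cite{Liu} found unimodular triangulations which are not connected by bistellar flips of any kind. We show that the planar answer is still correct.

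\begin{center}
\textbf{Every linear relation among unimodular simplices comes from flipping a parallelogram.}
\end{center}

To be precise, let $A,B,C$ be lattice points and $R$ a possibly empty set of lattice points, which together are the vertices of a unimodular simplex $ABCR$. Put $D=A+B-C$. We call $(A,B,C,D;R)$ a \textbf{flip}. The segments $AB$ and $CD$ are the diagonals of a unit parallelogram, and they give two triangulations of its join with $R$. Hence every valuation satisfies
\begin{equation}\label{eq:flip}
Z(ABCR)+Z(ABDR)-Z(ABR)=Z(ACDR)+Z(BCDR)-Z(CDR).
\end{equation}
Our first main result is the converse.

\begin{theorem}\label{thm:main}
A function from the unimodular simplices in $\mathbb R^n$ to an abelian group extends to a valuation on lattice polytopes if and only if it satisfies \eqref{eq:flip} for every flip. The extension is unique.
\end{theorem}

The proof is constructive enough to produce a basis. Let $\Pi_n$ be the group generated by the indicator functions of lattice polytopes, modulo lattice translations. This is the additive group of the \textbf{lattice polytope algebra}. In Definition~\ref{def:reduced} we describe, by a recursion resembling the Euclidean algorithm, a family of unimodular simplices which we call \textbf{reduced}. It contains the standard simplices.

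\begin{theorem}\label{thm:basis}
The reduced simplices form a $\Z$-basis of $\Pi_n$. Thus a translation-invariant valuation can be prescribed arbitrarily on the reduced simplices, and is determined by these values.
\end{theorem}

We then return to signed Minkowski sums, where polytopes are taken up to translation. The support function is a valuation, so each flip gives a signed Minkowski identity. There is one other evident source of identities. A \textbf{unimodular product} is a lattice translate of
\[
\Delta+\Delta'=\Conv(0,e_1,\dots,e_a)+\Conv(0,f_1,\dots,f_b),\qquad a,b\geq1,
\]
where the $e_i$ and $f_j$ together extend to a lattice basis. Its staircase triangulation is unimodular \cite[Chapter~6]{DRS}. Summing over the interior faces $\tau$ of that triangulation gives the \textbf{staircase identity}
\begin{equation}\label{eq:stair}
\Delta+\Delta'=\sum_\tau(-1)^{a+b-\dim\tau}\,\tau .
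\end{equation}

\begin{theorem}\label{thm:mink}
Every lattice polytope is a signed Minkowski sum of unimodular simplices with integer coefficients. Up to translations, every such identity among unimodular simplices is an integer combination of flips and staircase identities.
\end{theorem}

We now place these results in the literature. The closest precedent for Theorem~\ref{thm:main} is Bykovskii's presentation of the Steinberg module by unimodular symbols \cite{Byk,CP}, which refines the generation theorem of Ash--Rudolph \cite{AR}. His relation subdivides a cone at the sum of two generators. It takes us outside the class of cones over lattice simplices, so it does not give \eqref{eq:flip}. We measure a simplex by the coordinates of one fixed lattice vector. This device comes from the factorization of toric birational maps, where it is used by Karu \cite{Kar} and by Tschinkel--Zhang \cite{TZ}, and we borrow the word \emph{anchor} from the latter. The flag invariants in Section~\ref{sec:basis} are Hadwiger's; see Morelli \cite{Mor1} for their role in translation scissors congruence. Funke \cite{Fun} showed by a different construction that the Minkowski group of lattice polytopes is free abelian.

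\subsection*{Future work}
Our results concern signed decompositions. The simplices that appear may lie outside the given polytope and, unlike the truncations in \cite{BC}, need not be deformations of it. Geometric versions without signs are not addressed here. Among these is Oda's strong factorization conjecture, which is known in dimension three \cite{TZ} and remains open in higher dimensions.

\section{Preliminaries}

Let $L$ be a lattice of rank $n$. We identify an affine lattice, such as the set of lattice points in a hyperplane, with a lattice by choosing an origin. For a linear functional $u$, let $h(\mathsf P,u)=\min_{\mathsf P}u$ and let $\mathsf P^u$ be the face on which this minimum is attained. The next two lemmas are well known, and we include the short proofs.

\begin{lemma}\label{lem:faces}
The maps $\mathsf P\mapsto h(\mathsf P,u)$ and $\mathsf P\mapsto[\mathsf P^u]$ are valuations.
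\end{lemma}

\begin{proof}
The Euler characteristic $\chi$, which is $1$ on every nonempty polytope, extends linearly to indicator functions \cite[Section~I.7]{Bar}. The function $t\mapsto\chi(\mathsf P\cap\{u\leq t\})$ is a unit step at $h(\mathsf P,u)$, which gives the first claim. If $\mathsf K$ is a small cube centered at $x$ and $\epsilon>0$ is much smaller still, then
\[
[\mathsf P^u](x)=[\mathsf P](x)-\chi\bigl(\mathsf P\cap\mathsf K\cap\{u=u(x)-\epsilon\}\bigr).
\]
The same $\mathsf K$ and $\epsilon$ serve for finitely many polytopes, which gives the second claim.
\end{proof}

\begin{lemma}[see \cite{BK}]\label{lem:generate}
The indicator function of a lattice polytope is an integer combination of indicator functions of unimodular simplices.
\end{lemma}

\begin{proof}
By triangulating, it suffices to treat a lattice simplex $\mathsf S=A_0\cdots A_k$. We induct on $k$ and then on the normalized volume. If $\mathsf S$ is not unimodular, there is a lattice point $X=\sum\lambda_iA_i$ with $\sum\lambda_i=1$ and some $\lambda_i\notin\Z$. The fractional parts of the $\lambda_i$ sum to a positive integer $m$, and more than $m$ of them are nonzero. Subtracting $1$ from $m-1$ of the nonzero fractional parts, we may assume $|\lambda_i|<1$ for all $i$.

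The $k+2$ points $X,A_0,\dots,A_k$ have two triangulations. One of them contains $\mathsf S$, and every other $k$-simplex in either is obtained from $\mathsf S$ by replacing some $A_i$ with $X$. This replacement multiplies the volume by $|\lambda_i|$. Comparing the two triangulations by inclusion--exclusion expresses $[\mathsf S]$ through simplices of smaller volume or smaller dimension.
\end{proof}

Most of our work takes place modulo lower-dimensional polytopes.

\begin{definition}
Let $\cP(L)$ be the group generated by the indicator functions of lattice polytopes, modulo functions vanishing almost everywhere. Let $G(L)$ be the abelian group with one generator $[\mathsf S]$ for each unimodular $n$-simplex $\mathsf S$, subject to
\begin{equation}\label{eq:top}
[ABCR]+[ABDR]=[ACDR]+[BCDR]
\end{equation}
for each $n$-dimensional flip.
\end{definition}

\begin{theorem}\label{thm:top}
The natural map $G(L)\to\cP(L)$ is an isomorphism.
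\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:top}]
By Lemma~\ref{lem:generate}, we must show that every relation $\sum c_{\mathsf S}[\mathsf S]=0$ among unimodular simplices is an integer combination of the six-term relations \eqref{eq:flip}. Let $k$ be the largest dimension that occurs. For each $k$-dimensional affine subspace $W$, the terms whose simplices span $W$ sum to zero almost everywhere on $W$. By Theorem~\ref{thm:top} for the lattice in $W$, these terms are a combination of relations \eqref{eq:top}. Subtract the corresponding six-term relations for all $W$. What remains is a relation among simplices of dimension less than $k$, and we conclude by induction.
\end{proof}

\section{Flips and heights}

Let $n\geq1$ and fix a primitive vector $w\in L$, the \textbf{anchor}.

\begin{definition}
Let $\mathsf S=A_0\cdots A_n$ be a unimodular simplex. Its \textbf{weights} are the unique integers $a_0,\dots,a_n$ with
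\[
w=\sum a_iA_i,\qquad \sum a_i=0.
\]
Their greatest common divisor is $1$. The \textbf{height} of $\mathsf S$ is $\max|a_i|$. Let $G_p\subseteq G(L)$ be the subgroup generated by the simplices of height at most $p$, so that $G_0=0$.
\end{definition}

A lattice hyperplane has the form $H=\{u=m\}$ with $u$ a primitive integer functional and $m\in\Z$. Its \textbf{index} is $|u(w)|$. The facet of $\mathsf S$ opposite $A_i$ spans a hyperplane of index $|a_i|$. We write $G(H)$ and $\cP(H)$ for the groups attached to $H\cap L$.

If $H$ has positive index, the \textbf{jump} $J_H:\cP(L)\to\cP(H)$ is defined by
\[
J_Hf(y)=f(y+\epsilon w)-f(y-\epsilon w)
\]
for generic $y\in H$ and small $\epsilon>0$. If $H$ contains the facet of $\mathsf S$ opposite $A_i$, then $J_H[\mathsf S]$ is $\operatorname{sgn}(a_i)$ times that facet. If $H$ contains no facet of $\mathsf S$, then $J_H[\mathsf S]=0$. We apply $J_H$ to elements of $G(L)$ through their images.

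Suppose that $ABCR$ has weights $\alpha,\beta,\gamma$ at $A,B,C$. Substituting $A+B=C+D$ shows that the weights on $R$ are the same in all four simplices of the flip. The other weights, in the order of the letters, are
\begin{equation}\label{eq:table}
\begin{aligned}
ABC&:(\alpha,\ \beta,\ \gamma),& ABD&:(\alpha+\gamma,\ \beta+\gamma,\ -\gamma),\\
ACD&:(\alpha-\beta,\ \beta+\gamma,\ \beta),\qquad& BCD&:(\beta-\alpha,\ \alpha+\gamma,\ \alpha).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:once}
For $p\geq1$, the group $G_p$ is generated by simplices of height at most $p$ in which each of the weights $p$ and $-p$ occurs at most once.
\end{lemma}

\begin{proof}
We induct on the number of weights of absolute value $p$. After replacing $w$ by $-w$ if necessary, suppose that a simplex of height $p$ has weights $\alpha=\beta=p$. It also has a weight $\gamma$ with $-p\leq\gamma<0$. The other three triples in \eqref{eq:table} are
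\[
(p+\gamma,\,p+\gamma,\,-\gamma),\qquad(0,\,p+\gamma,\,p),\qquad(0,\,p+\gamma,\,p).
\]
Their entries lie in $[-p,p]$, and each triple has at most one entry of absolute value $p$.
\end{proof}

\section{The presentation}

We prove Theorem~\ref{thm:top} by describing the successive quotients $G_p/G_{p-1}$ in terms of lattices of rank $n-1$.

\subsection{Height at least two}

Fix $p\geq2$. Throughout this subsection, $\equiv$ between elements of $G(L)$ denotes congruence modulo $G_{p-1}$.

Let $\sigma$ be a unimodular $(n-1)$-simplex spanning a hyperplane of index $p$. In any unimodular $n$-simplex $\sigma E$, the apex $E$ has weight $\pm p$. We call $\sigma E$ a \textbf{cap} over $\sigma$ if all of its other weights lie in the open interval $(-p,p)$. The cap is \textbf{upper} if $E$ has weight $p$, and \textbf{lower} otherwise.

Suppose $E$ has weight $p$. Replacing $E$ by $E+\sum t_iA_i$, where the $A_i$ are the vertices of $\sigma$ and the integers $t_i$ sum to zero, changes the weight $a_i$ to $a_i-pt_i$. Hence:
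\begin{itemize}
\item[$(\ast)$] the possible weight vectors on $\sigma$ are exactly the integer vectors with sum $-p$ and with prescribed residues modulo $p$. These residues are not all zero.
\end{itemize}

\begin{lemma}\label{lem:caps}
Upper caps over $\sigma$ exist, and they all have the same class $\varphi(\sigma)\in G_p/G_{p-1}$. Every lower cap has class $-\varphi(\sigma)$.
\end{lemma}

\begin{proof}
Let $r_i\in[0,p)$ be the residues in $(\ast)$, and write $\sum r_i=mp$. Then $m\geq1$ and more than $m$ residues are nonzero. The upper caps are obtained by subtracting $p$ from exactly $m+1$ of the nonzero residues. In particular they exist, and each has at least two negative weights.

Any two upper caps are joined by steps which lower one positive weight by $p$ and raise one negative weight by $p$. Consider such a step. Let $A$ be the apex, let $B$ have weight $\beta\in(0,p)$, and let $C$ have weight $\gamma\in(-p,0)$. The new apex is $D=A+B-C$. By \eqref{eq:table} with $\alpha=p$, both $ABDR$ and $ACDR$ have height less than $p$. Thus $[ABCR]\equiv[BCDR]$, and all upper caps have the same class. Replacing $w$ by $-w$ gives the same statement for lower caps.

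Finally, take an upper cap with apex $C$ and two negative weights $\alpha,\beta$ at $A,B$. By \eqref{eq:table} with $\gamma=p$, the simplex $ABDR$ is a lower cap over $\sigma$, while $ACDR$ and $BCDR$ have height less than $p$. Thus $[ABCR]+[ABDR]\equiv0$.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $\mathsf S$ has weight $p$ at $A$, weight $-p$ at $C$, and all other weights in $(-p,p)$. Let $\sigma_A$ and $\sigma_C$ be the facets opposite $A$ and $C$. Then $[\mathsf S]\equiv\varphi(\sigma_A)-\varphi(\sigma_C)$.
\end{lemma}

\begin{proof}
The other weights sum to zero and are not all zero, so some vertex $B$ has weight $\beta\in(0,p)$. By \eqref{eq:table}, the weights on $ABD$, $ACD$ and $BCD$ are
\[
(0,\,\beta-p,\,p),\qquad(p-\beta,\,\beta-p,\,\beta),\qquad(\beta-p,\,0,\,p).
\]
Hence $ABDR$ is an upper cap over $\sigma_C$, the simplex $ACDR$ has height less than $p$, and $BCDR$ is an upper cap over $\sigma_A$.
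\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:lift}
If $H$ has index $p$, then $\varphi$ induces a homomorphism $\varphi_H:G(H)\to G_p/G_{p-1}$.
\end{lemma}

\begin{proof}
Let $(A,B,C,D;R)$ be a flip spanning $H$. For any apex $E$ of weight $p$, we obtain a flip $(A,B,C,D;R\cup\{E\})$ in $L$. Let $\alpha,\beta,\gamma$ and $(\rho_r)_{r\in R}$ be the other weights of $ABCRE$. We try to choose $E$ so that all four simplices are caps, which would prove the required relation. By \eqref{eq:table}, we need all $\rho_r$ and the six numbers
\begin{equation}\label{eq:six}
\alpha,\quad\beta,\quad\gamma,\quad\alpha+\gamma,\quad\beta+\gamma,\quad\alpha-\beta
\end{equation}
to lie in $(-p,p)$. By $(\ast)$, we may change the weights modulo $p$ as long as their sum remains $-p$.

For $\theta\in\Z/p$, let $t_0,t_1,t_2,t_3\in[0,p)$ be the residues of $\theta$, $\theta+\alpha$, $\theta+\beta$, $\theta-\gamma$. If we replace $(\alpha,\beta,\gamma)$ by $(t_1-t_0,\,t_2-t_0,\,t_0-t_3)$, then the numbers \eqref{eq:six} are differences of the $t_i$, and so lie in $(-p,p)$. The sum of these three weights is
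\[
s_\theta=t_1+t_2-t_0-t_3\in(-2p,2p).
\]
Each $t_i$ runs through all residues as $\theta$ does, so $\sum_\theta s_\theta=0$. There are three cases.

\emph{Case 1: some $\rho_r$ is not divisible by $p$.} As the $\rho_r$ range over their representatives in $(-p,p)$, their sum ranges over a progression of difference $p$ which contains both a positive and a negative number. It therefore takes every value in $[-p,p]$ in its residue class. Choose $\theta$ with $s_\theta\leq0$. Then $-p-s_\theta$ is such a value, and we obtain the desired apex.

\emph{Case 2: every $\rho_r$ is divisible by $p$, and some $s_\theta$ is negative.} Here $s_\theta$ is divisible by $p$, so $s_\theta=-p$. Taking all $\rho_r=0$ gives the desired apex.

\emph{Case 3: every $\rho_r$ is divisible by $p$, and every $s_\theta$ is zero.} When $\theta$ increases by one, each $t_i$ increases by one, except that those equal to $p-1$ return to zero. Since $s_\theta$ is constant, the multisets $\{\alpha,\beta\}$ and $\{0,-\gamma\}$ agree modulo $p$. After exchanging $A$ and $B$ if necessary, $p$ divides both $\alpha$ and $\beta+\gamma$. It does not divide $\beta$, by $(\ast)$. We may therefore choose $E$ so that all $\rho_r=0$ and $(\alpha,\beta,\gamma)=(0,-y,y-p)$ with $0<y<p$. The triples \eqref{eq:table} become
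\[
\begin{aligned}
ABC&:(0,\,-y,\,y-p),& ABD&:(y-p,\,-p,\,p-y),\\
ACD&:(y,\,-p,\,-y),\qquad& BCD&:(-y,\,y-p,\,0).
\end{aligned}
\]
The first and last simplices are caps. Lemma~\ref{lem:two} applies to the other two and gives
\[
[ABDRE]\equiv\varphi(ABDR)-\varphi(ADRE),\qquad [ACDRE]\equiv\varphi(ACDR)-\varphi(ADRE).
\]
These simplices lie on opposite sides of \eqref{eq:top}. The terms $\varphi(ADRE)$ cancel, and the required relation remains.
\end{proof}

By Lemmas~\ref{lem:once}, \ref{lem:caps} and \ref{lem:two}, every $\xi\in G_p$ can be written as
\begin{equation}\label{eq:layer}
\xi\equiv\sum_{H\text{ of index }p}\varphi_H(\xi_H),\qquad\xi_H\in G(H).
\end{equation}
An upper cap has exactly one facet of index $p$, and a simplex of smaller height has none. Hence $J_H\xi$ is the image of $\xi_H$ in $\cP(H)$.

\begin{proposition}\label{prop:descend}
Assume Theorem~\ref{thm:top} in rank $n-1$, and let $p\geq2$. If $\xi\in G(L)$ has zero jump across every hyperplane of index at least $p$, then $\xi\in G_{p-1}$.
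\end{proposition}

\begin{proof}
Suppose $\xi\in G_q$ with $q\geq p$, and apply \eqref{eq:layer} with $q$ in place of $p$. Each $\xi_H$ has image zero in $\cP(H)$, so $\xi_H=0$. Thus $\xi\in G_{q-1}$, and we repeat.
\end{proof}

\subsection{Height one}

Write $L=L'\oplus\Z w$ and use coordinates $(y,t)$. By Lemma~\ref{lem:once}, the group $G_1$ is generated by the simplices having $w$ as an edge vector. These are the simplices
\[
\mathsf V(\sigma,s,i)=\{(y,t)\mid y\in\sigma,\ s(y)\leq t\leq s(y)+x_i(y)\},
\]
where $\sigma$ is a unimodular $(n-1)$-simplex in $L'$, the function $s$ is integer affine on $L'$, and $x_0,\dots,x_{n-1}$ are the barycentric coordinates of $\sigma$. For $i\neq j$, the relation
\[
[\mathsf V(\sigma,s,i)]+[\mathsf V(\sigma,s+x_i,j)]=[\mathsf V(\sigma,s,j)]+[\mathsf V(\sigma,s+x_j,i)]
\]
is a flip, whose parallelogram lies over the edge $ij$ of $\sigma$. The $x_i$ form a basis for the group of integer affine functions. Hence there are unique elements $\Phi(\sigma,s)\in G_1$ such that
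\[
\Phi(\sigma,0)=0,\qquad\Phi(\sigma,s+x_i)-\Phi(\sigma,s)=[\mathsf V(\sigma,s,i)].
\]
The image of $\Phi(\sigma,s)$ in $\cP(L)$ is the signed region over $\sigma$ between the graphs of $0$ and $s$.

\begin{lemma}\label{lem:vertical}
For each $s$, the map $\sigma\mapsto\Phi(\sigma,s)$ induces a homomorphism $G(L')\to G_1$.
\end{lemma}

\begin{proof}
Fix a flip $(A,B,C,D;R)$ spanning $L'$, and put
\[
\Theta(s)=\Phi(ABCR,s)+\Phi(ABDR,s)-\Phi(ACDR,s)-\Phi(BCDR,s).
\]
Since $\Theta(0)=0$, it suffices to show that $\Theta(s+g)=\Theta(s)$ for all $s$ and for all $g$ in a generating set of the integer affine functions. We use generators of two kinds. We denote the lifts of $A,B,C,D,R$ to the graph of $s$ by the same letters.

First, let $g$ be $1$ at one point $r\in R$ and $0$ at the other points of the flip. Then $\Theta(s+g)-\Theta(s)$ vanishes by the flip $(A,B,C,D;R\cup\{r+w\})$.

Second, let $g$ be $1$ on one side of the parallelogram, and $0$ on the opposite side and on $R$. By symmetry we may take the first side to be $AC$. Put $A'=A+w$ and $C'=C+w$. Raising $A$ before $C$, and suppressing $R$, we get
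\[
\Theta(s+g)-\Theta(s)=[ABCA']+[A'BCC']+[ABDA']-[ACDA']-[A'CDC']-[BCDC'].
\]
The flips $(A,B,C,D;R\cup\{A'\})$ and $(A',B,C',D;R\cup\{C\})$ give
\begin{align*}
[ABCA']+[ABDA']-[ACDA']-[BCDA']&=0,\\
[A'BCC']+[BCDA']-[A'CDC']-[BCDC']&=0.
\end{align*}
The sum of these two expressions is $\Theta(s+g)-\Theta(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Surjectivity follows from Lemma~\ref{lem:generate}. We prove injectivity by induction on $n$. For $n=0$ both groups are $\Z$.

Let $n\geq1$ and let $\xi$ lie in the kernel. By Proposition~\ref{prop:descend} we have $\xi\in G_1$. By Lemma~\ref{lem:vertical}, we can write $\xi=\sum_{s\neq0}\Phi(\xi_s,s)$ with $\xi_s\in G(L')$. For $s\neq0$, identify the graph of $s$ with $L'$ by projection. The jump of $\xi$ across this graph is the image of $-\xi_s$ in $\cP(L')$. This jump vanishes, so $\xi_s=0$ by induction. Hence $\xi=0$.
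\end{proof}

This completes the proof of Theorem~\ref{thm:main}. From now on we identify $G(L)$ with $\cP(L)$.

\section{A simplicial basis for the lattice polytope algebra}\label{sec:basis}

\subsection{Passing to translation classes}

Let $\bP(L)$ be the quotient of $\cP(L)$ by lattice translations, and let $\bP_p$ be the image of $G_p$. For a primitive functional $u$, define
\[
\partial_u:\bP(L)\to\bP(L\cap\ker u)
\]
by translating and adding the jumps across all hyperplanes $\{u=m\}$, taken in the direction of increasing $u$. Thus $\partial_u[\mathsf P]=[\mathsf P^u]-[\mathsf P^{-u}]$. For $1\leq j\leq n$, a \textbf{flag invariant of degree $j$} is a composite of $n-j$ such maps, followed by the lattice volume in the resulting lattice of rank $j$. Volume is normalized to be $1$ on a fundamental parallelepiped.

Weights are unchanged by translation. So for $p\geq2$, formula \eqref{eq:layer} gives
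\begin{equation}\label{eq:barp}
\xi\equiv\sum_{u(w)=p}\varphi(\partial_u\xi)\pmod{\bP_{p-1}}\qquad\text{for }\xi\in\bP_p,
\end{equation}
where $u$ runs over primitive functionals.

At height one, the element $\Phi(\sigma,s+1)-\Phi(\sigma,1)$ is the translate of $\Phi(\sigma,s)$ by $w$. Therefore, in $\bP(L)$,
\begin{equation}\label{eq:bar1}
\Phi(\sigma,\ell+m)=\Phi(\sigma,\ell)+m\,\Phi(\sigma,1),\qquad
\Phi(\sigma+v,\ell)=\Phi(\sigma,\ell)+\ell(v)\,\Phi(\sigma,1)
\end{equation}
for integer linear functions $\ell$, integers $m$, and vectors $v\in L'$. Here $\Phi(\sigma,1)$ is the prism $\sigma\times[0,1]$. Taking $\partial_u$ for $u=\ell-t$ with $\ell\neq0$ sends $\Phi(\sigma,\ell)$ to the lift of $\sigma$. It kills all prisms and all $\Phi(\sigma',\ell')$ with $\ell'\neq\ell$.

\subsection{Reduced simplices}

For each nonzero saturated sublattice $L\subseteq\Z^n$, fix a splitting $L=L'\oplus\Z w$. For example, one may use the Hermite normal form. We also fix an ordering of the vertices of each simplex as it is constructed.

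\begin{definition}\label{def:reduced}
We define a set $\cB(L)$ of unimodular simplices spanning $L$, taken up to translation. For $L=0$ it consists of a point. Otherwise it consists of the following simplices.
\begin{enumerate}
\item Let $u$ be a primitive functional with $u(w)\geq2$, and let $\sigma\in\cB(L\cap\ker u)$. Take the upper cap over $\sigma$ in which, among the vertices of $\sigma$, those of negative weight precede those of positive weight.
\item Let $\sigma\in\cB(L')$ have its vertex numbered $0$ at the origin, and let $\ell=\sum_{i\geq1}c_ix_i$ be a nonzero integer linear function. Let $i$ be least with $c_i\neq0$, and put $\ell^-=\ell-\operatorname{sgn}(c_i)x_i$. Take the simplex over $\sigma$ between the graphs of $\ell^-$ and $\ell$.
\item For $\sigma\in\cB(L')$ positioned as in (2), take $\mathsf V(\sigma,0,0)=\Conv(\sigma,w)$, again with the origin numbered $0$.
\end{enumerate}
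A simplex is \textbf{reduced} if it belongs to $\cB(L)$ for some saturated sublattice $L$.
\end{definition}

\begin{example}
Let $I=\{i_0<\dots<i_k\}$. On the lattice spanned by the vectors $e_{i_j}-e_{i_0}$, take $w$ to be the last of these vectors and $L'$ the span of the others. With these splittings, repeated use of (3) shows that the standard simplex $\Conv(e_i\mid i\in I)$ is reduced.
\end{example}

\begin{proposition}\label{prop:basis}
The set $\cB(L)$ is a basis of $\bP(L)$. If $L\neq0$, the flag invariants separate the elements of $\bP(L)$.
\end{proposition}

\begin{proof}
We induct on the rank. The claims are clear in ranks zero and one, so assume that the rank is at least two.

A simplex of type (2) has class $\pm(\Phi(\sigma,\ell)-\Phi(\sigma,\ell^-))$. Passing from $\ell$ to $\ell^-$ lowers $\sum|c_i|$ by one. Since $x_0=1-\sum_{i\geq1}x_i$, a simplex of type (3) has class $\Phi(\sigma,1)+\Phi(\sigma,-\sum_{i\geq1}x_i)$. A triangular change of generators with diagonal entries $\pm1$ therefore replaces the simplices of types (2) and (3) by
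\begin{equation}\label{eq:gens}
\Phi(\sigma,\ell)\quad(\ell\neq0\text{ linear}),\qquad\Phi(\sigma,1),\qquad\text{for }\sigma\in\cB(L').
\end{equation}
These span $\bP_1$, by \eqref{eq:bar1} and induction. For $p\geq2$, the simplices of type (1) and height $p$ span $\bP_p/\bP_{p-1}$, by \eqref{eq:barp} and induction. Hence $\cB(L)$ spans $\bP(L)$.

Now take an integer combination of simplices of type (1) and elements \eqref{eq:gens} on which all flag invariants vanish. We show that its coefficients are zero, which proves both remaining claims.

Suppose that a simplex of type (1) occurs, and let $p$ be the largest height among them. For $u(w)=p$, applying $\partial_u$ gives the corresponding combination of elements of $\cB(L\cap\ker u)$. Its flag invariants vanish, so its coefficients vanish by induction. This is a contradiction. The same argument with $u=\ell-t$ shows that no $\Phi(\sigma,\ell)$ with $\ell\neq0$ occurs.

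What remains is the prism over a combination $\eta$ of elements of $\cB(L')$. Taking prisms preserves volume and commutes with $\partial_u$ for functionals $u$ pulled back from $L'$. So every flag invariant of $\eta$ is a flag invariant of its prism. The coefficients of $\eta$ vanish by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Let $\mathsf S$ be a unimodular $k$-simplex parallel to the saturated sublattice $L$ of rank $k$. By Proposition~\ref{prop:basis} and Theorem~\ref{thm:top}, it differs from a combination of translates of elements of $\cB(L)$ by relations \eqref{eq:top}. By \eqref{eq:flip}, each of those relations equals, in $\Pi_n$, a difference of two unimodular $(k-1)$-simplices. Induction on $k$ and Lemma~\ref{lem:generate} show that the reduced simplices span $\Pi_n$.

For independence, choose a basis $u_1,\dots,u_{n-k}$ of the functionals vanishing on $L$. The iterated face $(\cdots(\mathsf P^{u_1})\cdots)^{u_{n-k}}$ lies in a lattice translate of the span of $L$. By Lemma~\ref{lem:faces}, taking its class defines a homomorphism
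\[
\pi_L:\Pi_n\to\bP(L).
\]
This sends each $k$-simplex parallel to $L$ to its own class, and it kills every other simplex of dimension at most $k$. Given a nontrivial relation among reduced simplices, choose $L$ parallel to one of the simplices of largest dimension. Applying $\pi_L$ contradicts Proposition~\ref{prop:basis}.
\end{proof}

\section{Signed Minkowski sums}

Let $\cQ(L)\subseteq\bP(L)$ be the subgroup generated by the full-dimensional unimodular products.

Taking faces commutes with Minkowski sums, and lengths of parallel segments add. So every flag invariant of degree one is Minkowski additive. It also vanishes on lower-dimensional polytopes, and hence on $\cQ(L)$.

\begin{proposition}\label{prop:products}
For $L\neq0$, the common kernel of the flag invariants of degree one is $\cQ(L)$.
\end{proposition}

\begin{proof}
In rank one both groups are zero. We induct on the rank, and then on the least $p$ for which a given element $\xi$ of the kernel lies in $\bP_p$. By the first induction, $\partial_u\xi\in\cQ(L\cap\ker u)$ for every primitive $u$.

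Suppose $p\geq2$. By \eqref{eq:barp}, it suffices to lift products. That is, given $u(w)=p$ and a unimodular product $\mathsf Q=\Delta+\Delta'$ spanning $\ker u$, we need a unimodular product $\widetilde{\mathsf Q}$ in $L$ whose class is $\varphi(\mathsf Q)$ modulo $\bP_{p-1}$.

Let $e_i$ and $f_j$ be the edge vectors of $\Delta$ and $\Delta'$ at the origin. Choose $E\in L$ with $u(E)=1$, and write
\[
w=pE+\sum_{i\geq1}\alpha_ie_i+\sum_{j\geq1}\beta_jf_j,\qquad
\alpha_0=-p-\sum_{i\geq1}\alpha_i,\qquad\beta_0=-\sum_{j\geq1}\beta_j.
\]
Since $w$ is primitive, after exchanging the two factors we may assume that some $\alpha_i$ is not divisible by $p$. Changing $E$ changes the two vectors $(\alpha_i)$ and $(\beta_j)$ independently and arbitrarily modulo $p$, subject to their sums $-p$ and $0$. As in Lemma~\ref{lem:caps}, we can arrange that all $\alpha_i$ lie in $(-p,p)$. If the residues of the $\beta_j$ in $[0,p)$ sum to $mp$, subtracting $p$ from $m$ nonzero residues puts all $\beta_j$ in $(-p,p)$ as well.

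Set $\widetilde{\mathsf Q}=\Conv(\Delta,E)+\Delta'$. Its facet $\mathsf Q$ has index $p$, and its other facets have indices $|\alpha_i|$ and $|\beta_j|$. Subtract from $\widetilde{\mathsf Q}$ upper caps over the simplices of a staircase triangulation of $\mathsf Q$. The difference has no jump across any hyperplane of index at least $p$. It lies in $G_{p-1}$ by Proposition~\ref{prop:descend}, as required.

Now suppose $p=1$. Prisms over unimodular simplices are unimodular products. By \eqref{eq:bar1} and the remark after it, $\xi$ is congruent modulo prisms to a combination of elements $\Phi(\mathsf Q,\ell)$, where $\mathsf Q=\Delta+\Delta'$ is a unimodular product spanning $L'$. Let $x$ be a barycentric coordinate of either factor, viewed as an affine function on $\mathsf Q$. Then $\Phi(\mathsf Q,s+x)-\Phi(\mathsf Q,s)$ is a unimodular product for every $s$. These functions $x$ generate all integer affine functions, so $\Phi(\mathsf Q,\ell)\in\cQ(L)$.
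\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mink}]
The first statement follows from Lemmas~\ref{lem:faces} and \ref{lem:generate}.

Consider a signed Minkowski identity among translation classes of unimodular simplices. Points may be discarded. Let $k\geq1$ be the largest dimension that occurs. For a saturated sublattice $L$ of rank $k$, let $\xi_L\in\bP(L)$ be the sum of the $k$-dimensional terms parallel to $L$.

The composite of $\pi_L$ with a flag invariant of degree one is Minkowski additive and translation invariant. Applying it to the identity shows that this invariant vanishes on $\xi_L$. Thus $\xi_L\in\cQ(L)$ by Proposition~\ref{prop:products}. By Theorem~\ref{thm:top}, the terms making up $\xi_L$ are an integer combination of the $k$-dimensional parts of identities \eqref{eq:flip} and \eqref{eq:stair}. Subtracting these identities for all $L$ lowers $k$, and we conclude by induction.
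\end{proof}

\section{Connections and applications}

\subsection{Equivariant valuations}

Let $\Gamma=\mathrm{GL}_n(\Z)\ltimes\Z^n$. Several classification problems concern valuations which intertwine the action of $\Gamma$ on polytopes with an action on a module $V$. Examples are tensor valuations \cite{LS} and exponential valuations, which are treated for polygons in \cite{BDF}. Theorem~\ref{thm:main} reduces every such problem to a finite system of linear equations in $V$. Put $\mathsf T_k=\Conv(0,e_1,\dots,e_k)$.

\begin{corollary}
Let $V$ be a $\Gamma$-module and $n\geq1$. The map $Z\mapsto(Z(\mathsf T_0),\dots,Z(\mathsf T_n))$ identifies the equivariant valuations with the tuples $(z_0,\dots,z_n)\in V^{n+1}$ satisfying the following conditions.
\begin{enumerate}
\item Each $z_k$ is fixed by the stabilizer of $\mathsf T_k$.
\item For $2\leq k\leq n$, the function $g\mathsf T_j\mapsto gz_j$ satisfies \eqref{eq:flip} for the single flip $(e_1,e_2,0,e_1+e_2;\{e_3,\dots,e_k\})$.
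\end{enumerate}
\end{corollary}

\begin{proof}
The group $\Gamma$ is transitive on unimodular $k$-simplices with ordered vertices. It is therefore transitive on $k$-dimensional flips.
\end{proof}

When $\Gamma$ acts trivially on $V$, both conditions hold automatically, and we recover the theorem of Betke--Kneser.

\subsection{Flip graphs}

A flip acts on a finite multiset of unimodular $n$-simplices by replacing the two simplices on one side of \eqref{eq:top} with the two on the other side. The disconnected flip graphs of \cite{San,Liu} become connected once auxiliary simplices are allowed.

\begin{corollary}
Let $\mathcal T$ and $\mathcal T'$ be the sets of maximal simplices of two unimodular triangulations of a lattice $n$-polytope. There is a finite multiset $\mathcal R$ of unimodular $n$-simplices, possibly overlapping, such that $\mathcal T\sqcup\mathcal R$ is carried to $\mathcal T'\sqcup\mathcal R$ by a sequence of flips.
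\end{corollary}

\begin{proof}
By Theorem~\ref{thm:top}, the formal difference $\mathcal T'-\mathcal T$ is a finite sum of flips. Let $\mathcal R$ consist of all simplices removed by these flips, counted with multiplicity.
\end{proof}

\begin{example}
Let $A_1,A_2,A_3,B_1,B_2$ span a unimodular $4$-simplex, and define $B_3$ by
\[
A_1+A_2+A_3=B_1+B_2+B_3.
\]
These six points have two triangulations and contain no parallelogram. Add the point $C=A_1+A_2-B_1$. There are now two parallelograms, $A_1+A_2=B_1+C$ and $C+A_3=B_2+B_3$.

Write $\langle XY\rangle$ for the simplex on the five points other than $X$ and $Y$. We have the six flips
\begin{align*}
F_Y&=\langle A_1Y\rangle+\langle A_2Y\rangle-\langle B_1Y\rangle-\langle CY\rangle,& Y&\in\{A_3,B_2,B_3\},\\
F'_X&=\langle XC\rangle+\langle XA_3\rangle-\langle XB_2\rangle-\langle XB_3\rangle,& X&\in\{A_1,A_2,B_1\}.
\end{align*}
The difference of the two triangulations is
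\[
\sum_i\langle A_iC\rangle-\sum_i\langle B_iC\rangle=F'_{A_1}+F'_{A_2}-F'_{B_1}-F_{A_3}+F_{B_2}+F_{B_3}.
\]
\end{example}

\subsection{Toric varieties}

Morelli \cite{Mor2} identifies $\Pi_n$ with the direct limit of the Grothendieck groups of the smooth projective toric varieties with character lattice $\Z^n$. Under this identification a lattice polytope corresponds to its nef line bundle. A unimodular $k$-simplex corresponds to the pullback of $\mathcal O(1)$ along a monomial map to $\mathbb P^k$. Theorem~\ref{thm:basis} thus gives an integral basis of the limit consisting of pullbacks from projective spaces, and Theorem~\ref{thm:main} describes all linear relations among such pullbacks.

\begin{thebibliography}{99}
\bibitem{ABD} F. Ardila, C. Benedetti and J. Doker, Matroid polytopes and their volumes, \emph{Discrete Comput. Geom.} 43 (2010).
\bibitem{AR} A. Ash and L. Rudolph, The modular symbol and continued fractions in higher dimensions, \emph{Invent. Math.} 55 (1979).
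\bibitem{BC} S. Backman and F. Castillo, Polytopal bases for barycentric subdivisions, arXiv:2608.22541.
\bibitem{Bar} A. Barvinok, \emph{A Course in Convexity}, American Mathematical Society, 2002.
\bibitem{BK} U. Betke and M. Kneser, Zerlegungen und Bewertungen von Gitterpolytopen, \emph{J. Reine Angew. Math.} 358 (1985).
\bibitem{BDF} K. J. B\"or\"oczky, M. Domokos, A. Freyer, C. Haase, G. Harcos and J. Li, Exponential valuations on lattice polygons, preprint, 2024.
\bibitem{Byk} V. A. Bykovskii, Generating elements of the annihilating ideal for modular symbols, \emph{Funct. Anal. Appl.} 37 (2003).
\bibitem{CP} T. Church and A. Putman, The codimension-one cohomology of $\mathrm{SL}_n\Z$, \emph{Geom. Topol.} 21 (2017).
\bibitem{DK} V. I. Danilov and G. A. Koshevoy, Cores of cooperative games, superdifferentials of functions, and the Minkowski difference of sets, \emph{J. Math. Anal. Appl.} 247 (2000).
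\bibitem{DRS} J. A. De Loera, J. Rambau and F. Santos, \emph{Triangulations}, Springer, 2010.
\bibitem{DF} H. Derksen and A. Fink, Valuative invariants for polymatroids, \emph{Adv. Math.} 225 (2010).
\bibitem{Fun} F. Funke, The integral polytope group, \emph{Adv. Geom.} 21 (2021).
\bibitem{Kar} K. Karu, Local strong factorization of toric birational maps, \emph{J. Algebraic Geom.} 14 (2005).
\bibitem{Liu} G. Liu, A zonotope and a product of two simplices with disconnected flip graphs, \emph{Discrete Comput. Geom.} 59 (2018).
\bibitem{LS} M. Ludwig and L. Silverstein, Tensor valuations on lattice polytopes, \emph{Adv. Math.} 319 (2017).
\bibitem{McM} P. McMullen, Valuations on lattice polytopes, \emph{Adv. Math.} 220 (2009).
\bibitem{Mor1} R. Morelli, Translation scissors congruence, \emph{Adv. Math.} 100 (1993).
\bibitem{Mor2} R. Morelli, The $K$-theory of a toric variety, \emph{Adv. Math.} 100 (1993).
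\bibitem{Pos} A. Postnikov, Permutohedra, associahedra, and beyond, \emph{Int. Math. Res. Not.} (2009).
\bibitem{San} F. Santos, Non-connected toric Hilbert schemes, \emph{Math. Ann.} 332 (2005).
\bibitem{TZ} Y. Tschinkel and Z. Zhang, Oda's conjecture in dimension 3, arXiv:2612.15257.
\end{thebibliography}

\end{document}
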